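\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mt}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title[Characteristic groups of LCP manifolds]{The characteristic groups of locally conformally product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

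\begin{document}

\begin{abstract}
We determine, in every dimension, which Lie groups are characteristic groups of compact locally conformally product (LCP) manifolds. This answers Flamencourt's question whether these groups are always simply connected: they are up to dimension 5, and there are counterexamples in every dimension from 6 on. The fundamental group of any LCP manifold is also the fundamental group of a counterexample. On the other hand, no counterexample exists on an aspherical manifold or on a compact quotient of a simply connected Lie group, whether or not the LCP structure is invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold whose universal cover $\tilde M$ carries a Riemannian metric $h$ for which all deck transformations are similarities, at least one of them having ratio different from $1$. If $h$ is non-flat and has reducible holonomy, it is called a locally conformally product (LCP) structure on $M$.

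Belgun and Moroianu \cite{BM} expected that such structures do not exist, but Matveev and Nikolayevsky \cite{MN1} found one in dimension 3. Kourganoff \cite{Ko}, extending their work in the analytic case \cite{MN2}, proved that $(\tilde M,h)$ is always the product of a Euclidean space and an irreducible manifold. Many more examples were obtained from number fields by Flamencourt \cite{Fl1}, and from lattices in Lie groups by Andrada, del Barco and Moroianu \cite{ADM,dBM1}.

The present understanding of LCP manifolds rests on a second theorem of Kourganoff. The Euclidean factor defines a foliation of $M$, and the closures of its leaves are the images of the orbits of a connected abelian group of isometries of $\tilde M$. This is the {\em characteristic group} of the LCP structure. It is isomorphic to $\R^p\times\T^r$ for some $p$ and $r$, where $\T^r=\R^r/\Z^r$.

Flamencourt \cite{Fl2} described the LCP manifolds with $r=0$. In that case the characteristic group acts freely, and $\tilde M$ is a trivial principal $\R^p$-bundle. He observed that all known examples are of this kind, and asked whether the characteristic group is always simply connected, in which case his description would cover all LCP manifolds. Del Barco and Moroianu \cite{dBM2}, who single this out as a central question, answered it positively for left invariant structures on quotients of simply connected Lie groups by lattices. Related arithmetic questions are studied by Flamencourt and Zeghib in \cite{FZ}.

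In this paper we show that the answer is negative in general, and we find all the characteristic groups in each dimension. The results are organized as follows.

In Section 2 we attach to an LCP manifold a pair $(L,\Gamma)$, where $\Gamma$ is the fundamental group and $L$ is the disconnected Lie group generated by $\Gamma$ and the characteristic group. The properties of $(L,\Gamma)$ which follow from Kourganoff's theorems define the notion of an LCP pair.

In Section 3 we prove that there is no further restriction: every LCP pair comes from a compact LCP manifold (Theorem \ref{teo:real}). It follows that the fundamental group of any LCP manifold also occurs with arbitrarily large $r$.

Section 4 introduces an arithmetic condition on $(p,r)$, called admissibility, which every characteristic group satisfies. For $p\le 30$ it says exactly that $\gcd(p,r)>1$, and it always holds when $p$ and $r$ are both large.

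Section 5 contains the main result, Theorem \ref{teo:main}: {\em the group $\R^p\times\T^r$ is the characteristic group of a compact LCP manifold of dimension $n$ if and only if $(p,r)$ is admissible and $n\ge p+1$ when $r=0$, or $n\ge p+r+2$ when $r>0$.} Thus Flamencourt's question has a positive answer precisely for $n\le5$. We give an explicit example of dimension 6 with characteristic group $\R^2\times\T^2$, whose leaf closures have dimensions 2, 3 and 4.

Finally, in Section 6 we find a homological obstruction to the presence of a compact factor. It shows that $r=0$ on all aspherical manifolds, and it removes the invariance assumption from the simple connectedness theorem of \cite{dBM2}.

We impose no condition on the holonomy of the non-flat factor. In particular, we do not decide whether a compact factor can occur when that factor is Kähler.

\medskip

\section{LCP manifolds and LCP pairs}

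Manifolds and actions are smooth, Lie groups have countably many components, and simply connected spaces are connected. The identity component of a Lie group $H$ is denoted by $H^0$.

\subsection{The characteristic group}

Let $h$ be an LCP structure on a compact manifold $M$, and let $\Gamma:=\pi_1(M)$.

\begin{teo}[{\cite[Theorem 1.5]{Ko}}]\label{teo:K1}
The manifold $(\tilde M,h)$ is isometric to a Riemannian product $E\times N$, where $E$ is a non-zero Euclidean space and $N$ is non-flat with irreducible holonomy.
\end{teo}

The group $\Gamma$ preserves this decomposition. Let $P$ be its image in the group $\Sim(N)$ of similarities of $N$, and let $\bar P$ be the closure of $P$ for the compact-open topology. We identify $E$ with its group of translations. The {\em characteristic group} of the LCP structure is
\[G:=E\times\bar P^0.\]
It is normalized by $\Gamma$.

\begin{teo}[{\cite[Section 4]{Ko}, \cite{Fl1,Fl2}}]\label{teo:K2}
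The group $\bar P^0$ is abelian and acts on $N$ by isometries. The group $\Gamma_0:=\Gamma\cap(\Sim(E)\times\bar P^0)$ is contained in $G$, and is a cocompact lattice in $G$.
\end{teo}

Being a closed group of isometries, $G$ acts properly on $\tilde M$. Since $\bar P^0$ is open in $\bar P$, the image of $\Gamma_0$ is dense in $\bar P^0$, so $E\Gamma_0$ is dense in $G$. As $G/\Gamma_0$ is compact, the closure in $M$ of the image of an $E$-orbit is the image of the $G$-orbit containing it.

\subsection{LCP pairs}

We now isolate the group theoretic content of these statements.

\begin{defi}\label{defi:pair}
Let $E\ne0$ be a Euclidean vector space, and let $H$ be a Lie group acting on $E$ by linear similarities, with ratio $\rho:H\to\R_{>0}$. Let $\Gamma$ be a finitely presented, discrete and cocompact subgroup of $L:=E\rtimes H$. We call $(L,\Gamma)$ an {\em LCP pair} if
\begin{enumerate}
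\item $\rho$ is non-trivial;
\item $G:=L^0$ is abelian;
\item $E\Gamma$ is dense in $L$.
\end{enumerate}
\end{defi}

We extend $\rho$ to $L$ through the projection $L\to H$. By (2), $H^0$ acts trivially on $E$, so $G=E\times H^0$ and $\rho|_G=1$. By (3), $L=G\Gamma$. Hence $\rho$ is non-trivial on $\Gamma$, the group $\Gamma_0:=\Gamma\cap G$ is a cocompact lattice in $G$, and $E\Gamma_0$ is dense in $G$.

Let $\mg$ be the Lie algebra of $G$. Then $\Lambda:=\exp^{-1}(\Gamma_0)$ is a lattice in $\mg$, invariant under $\Ad(\Gamma)$, and we use it to define rational subspaces of $\mg$. By Kronecker's theorem, the density of $E\Gamma_0$ in $G$ is equivalent to the condition
\begin{equation}\label{eq:dense}
E\ \text{is contained in no proper rational subspace of }\mg.
\end{equation}
Note also that $\dim H\ge 1$, because $\Ad(\Gamma)$ preserves the volume of $\mg$ but not that of $E$.

Every compact LCP manifold determines an LCP pair. Indeed, let $L:=G\Gamma\subset\Sim(\tilde M)$, with the Lie group structure for which the characteristic group $G$ is open, and let $H\subset L$ be the stabilizer of $\{0\}\times N$. Then $L=E\rtimes H$, and the conditions of Definition \ref{defi:pair} follow from Theorem \ref{teo:K2} and the remarks after it. We call $(L,\Gamma)$ the {\em LCP pair of $M$}.

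\medskip

\section{Constructions of LCP structures}

\subsection{LCP structures from proper actions}

The following construction extends the one given in \cite{Fl2} for simply connected $G$.

\begin{pro}\label{pro:cnstr}
Let $(L=E\rtimes H,\Gamma)$ be an LCP pair. Assume that $H$ acts properly, effectively and cocompactly on a simply connected manifold $N$, and let $L$ act on $E\times N$ by
\[(e,a)\cdot(x,y):=(ax+e,ay).\]
If $\Gamma$ acts freely, then $M:=\Gamma\bs(E\times N)$ is a compact manifold carrying an LCP structure whose LCP pair is $(L,\Gamma)$. The action of $\Gamma$ is free whenever $H$ acts freely or $\Gamma$ is torsion-free.
\end{pro}

\begin{proof}
The action of $L$ is proper and cocompact, and its stabilizers are conjugate to those of $H$ on $N$. This gives the last assertion, and shows that $M$ is a compact manifold with fundamental group $\Gamma$.

Since $H$ acts properly, $N$ has slices, invariant partitions of unity and an $H$-invariant Riemannian metric $g$ \cite{Pa}. There is also a smooth function $t$ on $N$ such that
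\begin{equation}\label{eq:t}
t(ay)=t(y)+\log\rho(a)\qquad\forall\;a\in H,\ \forall\;y\in N.
\end{equation}
Indeed, $\rho$ is trivial on the compact stabilizers, so such a function exists on the saturation of each slice, and these functions can be glued with an invariant partition of unity.

The function $t$ is $H^0$-invariant and non-constant. Thus $H^0$ is not transitive on the connected manifold $N$, and neither is $H$. Since $H^0$ has closed orbits and some of them have positive dimension, we get $m:=\dim N\ge2$. Moreover, there is a non-constant $H$-invariant smooth function $\varphi$ on $N$. After adding a constant, we may choose $y_0\in N$ with $\varphi(y_0)=0$ and $d\varphi_{y_0}\ne0$. For $c\ge0$ set
\[h_c:=e^{2t+c\varphi^2}g.\]
Each $a\in H$ is a similarity of ratio $\rho(a)$ for $h_c$. At $y_0$, the formula for the conformal change of the Ricci tensor reads
\[\Ric^{h_c}=\Ric^{h_0}-c\left((m-2)\,d\varphi\otimes d\varphi+|d\varphi|_{h_0}^2\,h_0\right).\]
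We fix $c$ so large that this is negative definite, and let $h$ be the product of the Euclidean metric of $E$ with $h_c$.

The metric $h$ is reducible and non-flat, and $\Gamma$ acts by similarities which are not all isometries. So $h$ is an LCP structure on $M$. A parallel vector field lies in the kernel of the Ricci tensor, hence is tangent to $E$. Therefore $E\times N$ is the decomposition of Theorem \ref{teo:K1}.

Finally, $H$ is a closed subgroup of $\Sim(N,h_c)$, because it acts properly and effectively. The group $P$ is the projection of $\Gamma$ to $H$, which is dense in $H$ by Definition \ref{defi:pair}(3). Thus $\bar P=H$, the characteristic group is $E\times H^0=G$, and $G\Gamma=L$.
\end{proof}

\begin{remark}\label{rem:dense}
Suppose that $\dim H\ge1$ and that all the assumptions hold except for the density of $E\Gamma$. The same proof then gives an LCP structure, whose characteristic group is the identity component of the closure of $E\Gamma$ in $L$.
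\end{remark}

\subsection{Realization of LCP pairs}

For a compact factor to occur, the loops in $G$ must become contractible in $\tilde M$, in a way compatible with the action of $\Gamma$. This can always be arranged by means of the second homotopy group of the orbit space.

\begin{teo}\label{teo:real}
Let $(L,\Gamma)$ be an LCP pair. For every $n\ge\dim L+4$, there is a compact LCP manifold of dimension $n$ whose LCP pair is $(L,\Gamma)$.
\end{teo}

\begin{proof}
Let $BH$ be the classifying space of $H$. The group $\pi_1(BH)=\pi_0(H)\simeq\Gamma/\Gamma_0$ is finitely presented, since $\Gamma$ is finitely presented and $\Gamma_0$ is finitely generated. The group $\pi_2(BH)=\pi_1(H^0)$ is finitely generated. Let $K$ be the wedge of a finite presentation complex of $\pi_1(BH)$ with one $2$-sphere for each generator of $\pi_2(BH)$. There is then a map $K\to BH$ which is bijective on $\pi_1$ and surjective on $\pi_2$.

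Put $k:=n-\dim L\ge4$. Replacing the cells of $K$ by handles, we obtain a compact $(k+1)$-manifold $W$ which is homotopy equivalent to $K$ and has handles of index at most $2$. Let $X:=\partial W$. In the dual decomposition, $W$ is obtained from a collar of $X$ by attaching handles of index at least $k-1\ge3$. Hence $X$ is connected, and the composition $X\to W\simeq K\to BH$ is bijective on $\pi_1$ and surjective on $\pi_2$.

Let $N\to X$ be a smooth principal $H$-bundle classified by this map. In the exact sequence
\[\pi_2(X)\to\pi_1(H)\to\pi_1(N)\to\pi_1(X)\to\pi_0(H)\to\pi_0(N)\to\pi_0(X),\]
the first arrow is surjective and the fourth is bijective. Thus $N$ is simply connected. The group $H$ acts on $N$ freely, properly and cocompactly, and $\dim(E\times N)=n$. We conclude by Proposition \ref{pro:cnstr}.
\end{proof}

In particular, no assumption on the fundamental group can force the characteristic group to be simply connected:

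\begin{cor}\label{cor:pi1}
Let $M$ be a compact LCP manifold whose characteristic group $G$ has dimension $d$. For every $k\ge1$, there is a compact LCP manifold with the same fundamental group as $M$ and with characteristic group $G\times\T^{kd}$.
\end{cor}

\begin{proof}
Let $(L=E\rtimes H,\Gamma)$ be the LCP pair of $M$. The group $L$ acts on the torus $T:=(\mg/\Lambda)^k$ through $\Ad$, and $G$ acts trivially. So $L_1:=T\rtimes L$ has abelian identity component $T\times G$, and contains $\Gamma$ as a discrete cocompact subgroup.

Let $F\subset\R$ be the countable field generated by the coordinates of a basis of $E$ with respect to a basis of $\Lambda$. Choose real numbers $c_1,\dots,c_k$ such that $1,c_1,\dots,c_k$ are linearly independent over $F$, and put
\[E_1:=\{([c_1e],\dots,[c_ke],e)\ :\ e\in E\}\subset T\times G.\]
Then $L_1=E_1\rtimes(T\rtimes H)$, and $T\rtimes H$ acts on $E_1\simeq E$ through $H$.

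Suppose that $\ell_0,\dots,\ell_k$ are rational linear forms on $\mg$ such that $\ell_0+\sum_j c_j\ell_j$ vanishes on $E$. Evaluating on the chosen basis of $E$, we see that each $\ell_j$ vanishes on $E$, so $\ell_j=0$ by \eqref{eq:dense}. Thus $E_1\Gamma$ is dense in $L_1$, and Theorem \ref{teo:real} applies to the LCP pair $(L_1,\Gamma)$.
\end{proof}

\medskip

\section{The arithmetic of the characteristic group}

In this section we study the restriction that the lattice $\Lambda$ imposes on the dimensions of the two factors of $G$.

\begin{defi}\label{defi:adm}
A pair of integers $(p,r)$, with $p\ge1$ and $r\ge0$, is {\em admissible} if there exist algebraic units $\lambda_1,\dots,\lambda_k\in\C$ with $|\lambda_1|=\dots=|\lambda_k|\ne1$ and with pairwise distinct minimal polynomials $f_1,\dots,f_k$, such that
\begin{equation}\label{eq:adm}
p=\sum_{i=1}^ka_i\deg f_i,\qquad r=\sum_{i=1}^kb_i\deg f_i
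\end{equation}
for some integers $a_i\ge1$ and $b_i\ge0$.
\end{defi}

Each $f_i$ has degree at least $2$, and none of its roots is a root of unity. In particular, an admissible pair satisfies $p\ge2$ and $r\ne1$.

\begin{lm}\label{lm:adm}
Let $(L,\Gamma)$ be an LCP pair with $G\simeq\R^p\times\T^r$, and let $\gamma\in\Gamma$ satisfy $\rho(\gamma)\ne1$. Then every eigenvalue of $\Ad_\gamma$ on $\mg$ is an algebraic unit having a conjugate of modulus $\rho(\gamma)$. Moreover, $(p,r)$ is admissible.
\end{lm}

\begin{proof}
The eigenvalues of $\Ad_\gamma\in\GL(\Lambda)$ are algebraic units. The restriction of $\Ad_\gamma$ to $E$ is diagonalizable over $\C$, with eigenvalues of modulus $\rho(\gamma)$. Let $f_1,\dots,f_k$ be the distinct minimal polynomials of these eigenvalues, and let $f:=f_1\cdots f_k$. The kernel of $f(\Ad_\gamma)$ is a rational subspace containing $E$, so $f(\Ad_\gamma)=0$ by \eqref{eq:dense}. This proves the first assertion.

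The Lie algebra $\mt$ of the maximal compact subgroup of $G$ is a rational $\Ad_\gamma$-invariant subspace of dimension $r$. The characteristic polynomials of $\Ad_\gamma$ on $\mg/\mt$ and on $\mt$ are therefore of the form $\prod f_i^{a_i}$ and $\prod f_i^{b_i}$. Since $G=E\times H^0$, the space $E$ injects into $\mg/\mt$, so $a_i\ge1$ for every $i$.
\end{proof}

\begin{pro}\label{pro:gcd}
Let $p\ge1$ and $r\ge0$.
\begin{enumerate}
\item If $\gcd(p,r)>1$, then $(p,r)$ is admissible.
\item If $p\le30$ and $(p,r)$ is admissible, then $\gcd(p,r)>1$.
\item There is a constant $C$ such that $(p,r)$ is admissible whenever $p,r\ge C$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $d:=\gcd(p,r)$. The polynomial $X^d-X-1$ is irreducible \cite{Se} and has a real root greater than $1$, which we take as $\lambda_1$, with $k=1$.

(2) We first show that two algebraic units $\lambda,\lambda'$ with $|\lambda|=|\lambda'|\ne1$ cannot have coprime degrees. Let $K\subset\C$ be a finite Galois extension of $\Q$ containing both, and let $U,U'$ be the Galois submodules of $K^*\otimes\Q$ generated by $\lambda$ and $\lambda'$. Both contain the non-zero element $\lambda\bar\lambda=\lambda'\bar\lambda'$. By complete reducibility, there is a non-zero equivariant map $U'\to U$. The image of $\lambda'$ is a non-zero vector of $U$ fixed by the stabilizer $S$ of $\lambda'$. If the degrees were coprime, $S$ would act transitively on the conjugates of $\lambda$. Averaging over $S$ would then map $U$ into the span of the norm of $\lambda$. This norm is $\pm1$, which is zero in $K^*\otimes\Q$, and we have a contradiction.

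Now assume that \eqref{eq:adm} holds and that $\gcd(p,r)=1$. The degrees of the $f_i$ have no common prime factor, although any two of them have one. So none of them is a prime power, they take at least three distinct values, and one of them is odd. It follows that $p\ge6+10+15=31$.

(3) It suffices to find algebraic units of the same modulus, different from $1$, whose degrees have no common prime factor. Choose a totally imaginary number field of degree $70$ whose Galois closure has group $\mathfrak S_{70}$, and a unit of infinite order in this field. Let $\varepsilon_1,\dots,\varepsilon_{70}$ be its images under the complex embeddings. By Kronecker's theorem their moduli are not all equal, so we may number them in such a way that $\varepsilon_{2j-1}=\bar\varepsilon_{2j}$, the modulus $|\varepsilon_2|$ is maximal, and $|\varepsilon_4|<|\varepsilon_2|$.

For $x\in\Z^{70}$, the degree of $\lambda_x:=\prod_i\varepsilon_i^{x_i}$ divides the number $n_x$ of distinct rearrangements of $x$. If the sequence $(x_{2j-1}+x_{2j})_j$ is $(4,-2,-2,0,\dots,0)$, then $|\lambda_x|=|\varepsilon_2|^4|\varepsilon_4|^{-2}|\varepsilon_6|^{-2}>1$. We use the following vectors of this kind.
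\begin{itemize}
\item For $x=(4,0,-2,0,-2,0,0,\dots,0)$ we have $n_x=2^2\cdot3\cdot5\cdot7\cdot17\cdot23$.
\item For $x=(2,2,-1,-1,-1,-1,0,\dots,0)$ the number $n_x=\frac{70!}{2!\,4!\,64!}$ is odd.
\item For $\ell\in\{3,5,7,17,23\}$, let $x$ consist of $(2,2,-2,0,-2,0)$, followed by $\ell-2$ pairs $(2,-2)$ and then by zeros. Then $n_x=\frac{70!}{\ell!\,\ell!\,(70-2\ell)!}$. This is prime to $\ell$ by Kummer's theorem, since the coefficient of $\ell^1$ in the base $\ell$ expansion of $70$ is at least $2$.
\end{itemize}
No prime divides all these numbers $n_x$.
\end{proof}

\medskip

\section{Characteristic groups of small codimension}

Theorem \ref{teo:real} produces manifolds in which the orbits of the characteristic group have codimension at least $4$. We now find the optimal codimension, starting with the lower bound.

\begin{pro}\label{pro:bound}
Let $M$ be a compact LCP manifold of dimension $n$, with characteristic group $G\simeq\R^p\times\T^r$. Then $n\ge p+r+1$, and equality implies $r=0$.
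\end{pro}

\begin{proof}
Choose a $\Gamma$-invariant metric on $\tilde M$ conformal to $h$, and write it as $e^{-2t}h$. Then
\begin{equation}\label{eq:t2}
t(\gamma x)=t(x)+\log\rho(\gamma)\qquad\forall\;\gamma\in\Gamma,\ \forall\;x\in\tilde M.
\end{equation}
In particular $t$ is $\Gamma_0$-invariant. Conjugation by $\Gamma$ preserves the Haar measure of the compact group $G/\Gamma_0$, so the average of $t$ over this group still satisfies \eqref{eq:t2}. We may thus assume that $t$ is $G$-invariant. Consequently, an element $\gamma\in\Gamma$ with $\rho(\gamma)\ne1$ induces a homeomorphism of $\tilde M/G$ without periodic points, and $\tilde M/G$ is not compact.

The abelian group $G$ acts properly and effectively, so its principal stabilizer is trivial. As it is not transitive, $n\ge\dim G+1$.

If equality holds, the action has cohomogeneity one. Then $\tilde M/G$ is a connected $1$-manifold whose boundary consists of the non-principal orbits. This boundary is finite and $\gamma$-invariant, hence empty. So $\tilde M$ is a principal $G$-bundle over $\R$, and $\pi_1(G)\simeq\pi_1(\tilde M)$ is trivial.
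\end{proof}

To reach codimension two, we let suitable circles of $G$ have fixed points. The next lemma is modelled on the universal covers of the Inoue--Hirzebruch surfaces \cite{In}, and on the Orlik--Raymond description of torus actions of cohomogeneity two \cite{OR}.

\begin{lm}\label{lm:Y}
Let $r\ge2$ and $B\in\GL(r,\Z)$. Then $\T^r\rtimes_B\Z$ acts properly, effectively and cocompactly on a simply connected manifold $Y$ of dimension $r+2$.
\end{lm}

\begin{proof}
Each primitive vector $v\in\Z^r$ defines a parametrized circle $S_v\subset\T^r$. Let it act on $S^2\subset\C\oplus\R$ by the standard rotations, and put
\[Z_v:=\T^r\times_{S_v}S^2.\]
We say that two primitive vectors $v,w$ are adjacent if $(v,w)$ can be completed to a basis of $\Z^r$.

For adjacent $v,w$, let the subtorus $S_v\times S_w$ act on $S^4\subset\C\oplus\C\oplus\R$ by rotating the two complex coordinates. The circles $\{(0,z,0):|z|=1\}$ and $\{(z,0,0):|z|=1\}$ are orbits, with stabilizers $S_v$ and $S_w$ respectively, and the slice representation is $\C\oplus\R$ in both cases. Let $V$ be the complement of thin invariant open tubular neighbourhoods of these circles. It is simply connected, because the circles have codimension $3$. The compact manifold
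\[W_{v,w}:=\T^r\times_{S_v\times S_w}V\simeq\T^{r-2}\times V\]
carries an effective $\T^r$-action, and its boundary is equivariantly diffeomorphic to $Z_v\sqcup Z_w$. Each orbit map induces a surjection $\Z^r\to\pi_1(W_{v,w})$, whose kernel contains $v$ and $w$.

Any two primitive vectors can be joined by a chain of adjacent ones. Indeed, $\GL(r,\Z)$ preserves adjacency, acts transitively on primitive vectors, and is generated by elementary matrices and sign changes. These generators send $e_1$ to $\pm e_1$ or to $e_1\pm e_j$ with $j\ne1$, and each of these vectors can be joined to $e_1$. We may therefore choose a chain $v_0,\dots,v_k$ of adjacent vectors which contains a basis of $\Z^r$ and satisfies $v_k=Bv_0$.

Using invariant collars, we glue $W_{v_0,v_1},\dots,W_{v_{k-1},v_k}$ successively along $Z_{v_1},\dots,Z_{v_{k-1}}$. The result is a compact $\T^r$-manifold $W$ with two boundary components, $Z_{v_0}$ and $Z_{v_k}$. The diffeomorphism $\beta:Z_{v_0}\to Z_{v_k}$ given by $\beta[\tau,s]:=[B\tau,s]$ satisfies $\beta(\tau z)=B(\tau)\beta(z)$. Let $Y$ be obtained from $\Z\times W$ by the identifications
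\[(j,\beta(z))\sim(j+1,z)\qquad\forall\;j\in\Z,\ \forall\;z\in Z_{v_0},\]
using the same invariant collars for all $j$. The formulas
\[\tau\cdot(j,y):=(j,B^{-j}(\tau)y),\qquad\phi(j,y):=(j+1,y)\]
define an action of $\T^r$ on $Y$ and a diffeomorphism $\phi$ of $Y$, with $\phi\tau\phi^{-1}=B(\tau)$. The resulting action of $\T^r\rtimes_B\Z$ is proper, effective and cocompact.

The manifold $Y$ is a chain of pieces $W_{v,w}$ glued along connected invariant hypersurfaces. By van Kampen's theorem, an orbit map induces a surjection $\Z^r\to\pi_1(Y)$. Its kernel contains $v_0,\dots,v_k$, so $Y$ is simply connected.
\end{proof}

We can now prove the main result.

\begin{teo}\label{teo:main}
The group $\R^p\times\T^r$ is the characteristic group of a compact LCP manifold of dimension $n$ if and only if $(p,r)$ is admissible and
\[n\ge p+1\quad\text{if }r=0,\qquad\qquad n\ge p+r+2\quad\text{if }r>0.\]
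\end{teo}

\begin{proof}
The conditions are necessary by Lemma \ref{lm:adm} and Proposition \ref{pro:bound}.

Conversely, let $\lambda_i,f_i,a_i,b_i$ be as in Definition \ref{defi:adm}, and let $C_i$ be the companion matrix of $f_i$. Let $A\in\GL(p,\Z)$ and $B\in\GL(r,\Z)$ be the block diagonal matrices in which $C_i$ occurs $a_i$ and $b_i$ times respectively. Put
\[L:=(\R^p\times\T^r)\rtimes_{A\oplus B}\Z,\qquad\Gamma:=\Z^p\rtimes_A\Z.\]
Then $\Gamma$ is a finitely presented, torsion-free, discrete and cocompact subgroup of $L$.

We next choose the flat factor. Let $u_i$ be an eigenvector of $C_i$ for $\lambda_i$, with algebraic coordinates, and let $c_1,c_2,\dots$ be real numbers which are linearly independent over the field of algebraic numbers. Define $w_i\in\C^p\oplus\C^r$ as follows: its component in the $j$-th of the $a_i+b_i$ blocks equal to $C_i$ is $c_ju_i$, and its components in all other blocks are zero. Let $E\subset\R^p\oplus\R^r$ be spanned by the real and imaginary parts of $w_1,\dots,w_k$. The map $A\oplus B$ preserves $E$ and is diagonalizable on $E\otimes\C$, with eigenvalues of modulus $|\lambda_1|$. It is therefore a similarity of ratio $|\lambda_1|\ne1$ for some scalar product on $E$.

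A rational linear form which vanishes on $E$ vanishes on each $w_i$. By the choice of the $c_j$, its restriction to each block $C_i$ vanishes on $u_i$. It then vanishes on the Galois conjugates of $u_i$, which span the block because $f_i$ is irreducible. Hence the form is zero, and \eqref{eq:dense} holds.

The eigenvalues of $A\oplus B$ on $E\otimes\C$ are simple, and each $w_i$ has a non-zero component in $\C^p$, since $a_i\ge1$. So the projection $E\to\R^p$ is injective, and $E$ is identified with a closed normal subgroup of $L$. As $A$ is semisimple, the image of $E$ in $\R^p$ has an $A$-invariant complement $E'$. Then
\[L=E\rtimes H,\qquad\text{where}\quad H:=(E'\times\T^r)\rtimes\Z,\]
and $(L,\Gamma)$ is an LCP pair with $L^0=\R^p\times\T^r$.

If $r>0$, then $r\ge2$, and we let $Y$ be the manifold of Lemma \ref{lm:Y}. If $r=0$, we let $Y:=\R$, with $\Z$ acting by translations. The group $H$ acts affinely on $E'$ through its quotient $E'\rtimes\Z$, and on $Y$ through its quotient $\T^r\rtimes\Z$. The product action on the simply connected manifold $N:=E'\times Y$ is proper, effective and cocompact. Proposition \ref{pro:cnstr} now gives a compact LCP manifold with characteristic group $\R^p\times\T^r$, of dimension $p+\dim Y$. This is the smallest value of $n$ allowed by the statement.

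To increase the dimension by $j$, we replace $H$, $\Gamma$ and $N$ by $H\times\Z^j$, $\Gamma\times\Z^j$ and $N\times\R^j$, where $\Z^j$ acts trivially on $E$.
\end{proof}

An admissible pair with $r>0$ has $p\ge2$ and $r\ge2$, and the pair $(2,2)$ is admissible. This gives the answer to Flamencourt's question.

\begin{cor}\label{cor:six}
The characteristic group of a compact LCP manifold of dimension at most $5$ is simply connected. In every dimension $n\ge6$ there is a compact LCP manifold with characteristic group $\R^2\times\T^2$.
\end{cor}

The characteristic groups which are not simply connected are listed, up to dimension 11, in Table \ref{table} in the Appendix. Let us describe the smallest case.

\begin{ex}\label{ex:six}
Take $p=r=2$ and
\[A=B=\begin{bmatrix}0&-1\\1&3\end{bmatrix}.\]
Let $u,u'$ be eigenvectors with coordinates in $\Q(\sqrt5)$ for the eigenvalues $\frac{3\pm\sqrt5}2$. Since $Be_1=e_2$, we may use the chain $e_1,e_2$ in Lemma \ref{lm:Y}. Then $Y$ is an infinite chain of copies of $S^4$, each with neighbourhoods of two circles removed. Consider the closed $6$-manifold
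\[M:=\Gamma\bs(\R^2\times Y),\qquad\Gamma=\Z^2\rtimes_A\Z,\]
where $\Z^2$ translates the first factor and the generator of $\Z$ acts by $(A,\phi)$.

For $c\in\R$ put $E_c:=\R\,(u,cu)$, viewed as a subgroup of $\R^2\times\T^2$. For all $c$ we have $L=E_c\rtimes H$, with the same group $H=(\R u'\times\T^2)\rtimes\Z$ acting on $N=\R u'\times Y$. The map
\[E_c\times N\to\R^2\times Y,\qquad\big(x(u,cu),\,x'u',\,y\big)\mapsto\big(xu+x'u',\,[cxu]\cdot y\big)\]
is an $L$-equivariant diffeomorphism. By Remark \ref{rem:dense}, a single metric on $N$ thus gives a smooth one-parameter family of LCP structures on $M$, whose universal covers are all isometric.

If $c\in\Q(\sqrt5)$, the smallest rational subspace containing $E_c$ is the graph of a rational endomorphism of $\R^2$, and the characteristic group is $\R^2$. For every other value of $c$, no non-zero rational linear form vanishes on $E_c$, and the characteristic group is $\R^2\times\T^2$. In the second case the closures of the flat leaves have dimensions $2$, $3$ and $4$, because the orbits of $\T^2$ in $Y$ have dimensions $0$, $1$ and $2$.

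Thus the characteristic group need not act locally freely, and it is not invariant under deformations of the LCP structure.
\end{ex}

\medskip

\section{Aspherical manifolds and quotients of Lie groups}

In this last section we explain why compact factors were not found among solvmanifolds and other locally homogeneous examples. The obstruction is topological, so it applies to all LCP structures on these manifolds.

We use two classical facts about an action of a torus on an orientable manifold whose integral homology is finitely generated. There are only finitely many stabilizers, by a theorem of Mann \cite{Ma}. Moreover, the fixed set of each subtorus has finite dimensional rational cohomology \cite[Chapter III, \S10]{Br}, and in particular finitely many components.

\begin{teo}\label{teo:rigid}
Let $M$ be a compact LCP manifold such that $H_*(\tilde M,\Z)$ is finitely generated. Assume that for some $\gamma\in\pi_1(M)$ with $\rho(\gamma)\ne1$, all eigenvalues of $\gamma^*$ on $H^*(\tilde M,\C)$ have modulus $1$. Then the characteristic group of $M$ is simply connected.
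\end{teo}

\begin{proof}
Let $T$ be the maximal compact subgroup of the characteristic group, and assume that it is non-trivial. It is a torus normalized by $\gamma$. By Lemma \ref{lm:adm}, no eigenvalue of $\Ad_\gamma$ on its Lie algebra $\mt$ is a root of unity, and some eigenvalue has modulus different from $1$. Since the determinant is $\pm1$, some eigenvalue has modulus greater than $1$.

We first show that all stabilizers of $T$ in $\tilde M$ are finite. Otherwise, let $S$ be the identity component of an infinite stabilizer, and let $F$ be a component of the fixed set of $S$. By the two facts recalled above, some power $\gamma^k$, with $k\ge1$, normalizes $S$ and preserves $F$. The weights of $S$ on $T_x\tilde M$ do not depend on $x\in F$, so they are permuted by $\gamma^k$. One of them is non-zero, since $S$ acts effectively. Hence a positive power of $\Ad_\gamma$ has the eigenvalue $1$ on the Lie algebra of $S$, which is a contradiction.

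Let $X:=\tilde M\times_TET$, where $ET$ is Milnor's contractible free $T$-space. Since $ET$ is functorial in $T$, the element $\gamma$ acts on $\tilde M\times ET$ and on $X$. The fibration $X\to BT$, with fibre $\tilde M$, shows that each $H^a(X,\C)$ is finite dimensional. Since the stabilizers are finite, $H^*(X,\C)\simeq H^*(\tilde M/T,\C)$ vanishes in large degrees. The principal $T$-bundle $\tilde M\times ET\to X$ has a $\gamma$-equivariant spectral sequence
\[E_2^{a,b}=H^a(X,\C)\otimes H^b(T,\C)\ \Longrightarrow\ H^{a+b}(\tilde M,\C).\]

Let $\mu$ and $\nu$ be the largest moduli of the eigenvalues of $\gamma^*$ on $H^*(X,\C)$ and on $H^*(T,\C)$. We have $\mu\ge1$, by considering $H^0(X,\C)$, and $\nu>1$, by considering $H^1(T,\C)=\mt^*\otimes\C$. Let $a_0$ and $b_0$ be the largest degrees in which $\mu$ and $\nu$ are attained.

The generalized eigenspaces for the eigenvalues of modulus $\mu\nu$ form a direct summand of the spectral sequence. The second page of this summand is non-zero in bidegree $(a_0,b_0)$, and is concentrated in bidegrees $(a,b)$ with $a\le a_0$ and $b\le b_0$. Every differential increases $a$ and decreases $b$, so the term of bidegree $(a_0,b_0)$ survives. Thus $\gamma^*$ has an eigenvalue of modulus $\mu\nu>1$ on $H^*(\tilde M,\C)$, contrary to the assumption.
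\end{proof}

\begin{cor}\label{cor:homog}
Let $M$ be a compact manifold of one of the following types:
\begin{enumerate}
\item $M$ is aspherical;
\item $\pi_1(M)$ is contained in a connected Lie group acting transitively on $\tilde M$.
\end{enumerate}
Then every LCP structure on $M$ has simply connected characteristic group.
\end{cor}

\begin{proof}
In the first case $\tilde M$ is contractible. In the second case $\tilde M$ is the quotient of a connected Lie group by a closed connected subgroup, so it is homotopy equivalent to a compact manifold \cite{Mo}, and $\pi_1(M)$ acts trivially on its cohomology. Theorem \ref{teo:rigid} applies in both cases.
\end{proof}

The corollary covers all solvmanifolds, and all compact quotients of simply connected Lie groups by lattices. For left invariant LCP structures on the latter, it recovers the simple connectedness proved by del Barco and Moroianu \cite{dBM2}.

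\medskip

\appendix
\section{Table of characteristic groups in low dimensions}

By Theorem \ref{teo:main} and Proposition \ref{pro:gcd}, the simply connected characteristic groups in dimension $n$ are the groups $\R^p$ with $2\le p\le n-1$. Table \ref{table} lists all the other characteristic groups which occur in some dimension $n\le11$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
Characteristic group & Dimensions in which it occurs\\ \hline
$\R^2\times\T^2$ & $n\ge6$\\ \hline
$\R^2\times\T^4$,\quad $\R^3\times\T^3$,\quad $\R^4\times\T^2$ & $n\ge8$\\ \hline
$\R^2\times\T^6$,\quad $\R^4\times\T^4$,\quad $\R^6\times\T^2$ & $n\ge10$\\ \hline
$\R^3\times\T^6$,\quad $\R^6\times\T^3$ & $n\ge11$\\ \hline
\end{tabular}
\vskip 2mm
\caption{Characteristic groups which are not simply connected}
\label{table}
\end{table}

\end{document}
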